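# Nonperturbative quantum electrodynamics in photonic crystals and the range of control of atomic ionization energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-index photonic crystals have been predicted to lower the ionization energies of atoms in their voids by about 2 eV. We determine the attainable range to all orders in the electromagnetic coupling, with retardation and without the dipole approximation. For any atom or molecule at a distance $R$ from any passive nonmagnetic structure, the shift is $-W$ up to an explicit $O(R^{-2})$ remainder that is independent of material and geometry. Here $W$ is the electrostatic image energy, whose sharp range is $0\le W\le\alpha/2R$. For one valence electron with orbital coupling, $-W$ is an exact lower bound, and the remainder is $O(R^{-3})$ uniformly in the ultraviolet cutoff. At the center of a planar void $10^3$ Bohr radii wide, the largest possible lowering is then 19 meV. This corrects the earlier prediction by two orders of magnitude.

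## 1. Introduction

The self-energy of a charged particle depends on its surroundings. Mirrors, cavities and photonic crystals (PCs) change the propagation of virtual photons and thereby shift atomic levels [1,2]. Whether such shifts can be large enough to alter chemical properties is an active question in quantum electrodynamics (QED), and ionization energies are a natural test case [3].

Gainutdinov, Garifullin, Khamadeev and Salakhov [4] studied hydrogen and alkali atoms in a lossless one-dimensional PC with voids of about $10^3$ Bohr radii. From a second-order correction to the electron mass, they inferred shifts of $-1.82$ eV and $-2.64$ eV that grow with the refractive index.

Other work points to electrostatics as the dominant effect. The lowering of ionization energies by image charges is long established [5]. For a dipole in two model cavities, Sáez-Blázquez *et al.* [6] separated electrostatic and dynamical shifts in second order. They found that confinement alone has a mainly electrostatic effect, whereas high-impedance modes may require a nonperturbative treatment. Static descriptions of cavity-mediated interactions are examined in [7].

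Existing bounds and exact treatments each keep an approximation. The shape-independent Casimir–Polder bounds of [8] concern a linearly polarizable dipole. Basko's nonperturbative limit on the electron mass [9] and the rigorous atom–wall analysis of [10] are planar and electrostatic. The rigorous retarded calculation of [11] uses a perfect mirror, the dipole approximation and at most one photon.

In this paper we remove these approximations together. In units with $\hbar=c=k_B=1$ and $e^2=4\pi\alpha$, the ionization energy $I$ of a neutral atom or molecule changes by

$$
\delta I=-W+O(R^{-2}),\qquad 0\le W\le\frac{\alpha}{2R}. \tag{1}
$$

The leading term is classical. The new result is the bound on everything else, which holds for many electrons with spin and is uniform over all dispersive and absorbing structures.

Section 2 defines the model and states the self-energy bounds. Section 3 applies them to ionization, treats the one-dimensional PC and compares with [4]. Section 4 concludes. The derivations are in the Supplementary material.

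## 2. Self-energy of an atom in the photonic crystal medium

We take a finite, reciprocal, nonmagnetic sample with a local permittivity tensor $\varepsilon(\mathbf x,\omega)$ that is bounded at $\omega=0$. Passivity and the Kramers–Kronig relations make $\varepsilon$ real and symmetric at imaginary frequencies, with eigenvalues at least 1. The origin lies in a void, so that

$$
\varepsilon(\mathbf x,i\xi)\ge1\ \text{ everywhere},\qquad \varepsilon=1\ \text{ for }|\mathbf x|<R. \tag{2}
$$

Periodicity is not required. Our constants depend on neither $\varepsilon$ nor the sample size, so infinite crystals and ohmic metals are included as limits.

The atom or molecule consists of $N$ electrons and fixed nuclei, with net charge $Qe$. Each charge has a small, smooth, nonnegative spherical form factor of compact support, which serves as the ultraviolet cutoff.

A permittivity cannot describe an electron that enters the solid. We therefore keep all charge within $|\mathbf x|\le r$ by a hard wall acting on the electrons. Let $\ell\ge r$ bound the sum of the particles' distances from the origin, averaged over their form factors and weighted by their absolute charge numbers. For an atom with its nucleus at the origin one may take $\ell=Nr$, apart from the negligible form-factor radius.

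The Hamiltonian is that of macroscopic QED [12]:

$$
H=\sum_{j=1}^N\left[\frac{\boldsymbol\pi_j^2}{2m}+\frac{e}{2m}\boldsymbol\sigma_j\cdot\mathbf B(\mathbf x_j)\right]+V+H_f,\qquad \boldsymbol\pi_j=\mathbf p_j+e\mathbf A(\mathbf x_j). \tag{3}
$$

Here $H_f$ describes the field and the oscillators of the medium. The term $V$ contains the Coulomb interactions of the particles with each other and with the medium. It may also contain a local core potential that is independent of the medium.

At temperature $T=1/\beta$, Feynman's elimination of the oscillators [13] gives the free energy $F$ exactly:

$$
\exp(-\beta F)\equiv\frac{\mathrm{Tr}\exp(-\beta H)}{\mathrm{Tr}\exp(-\beta H_f)}=\int d\mu\,\exp\left(-\tfrac12D\right), \tag{4}
$$

$$
D=\beta(\rho_0,g\rho_0)+\beta\sum_n(\mathbf j_{-n},G_n\mathbf j_n). \tag{5}
$$

The integral runs over periodic imaginary-time histories of the particles. The weight $d\mu$ contains the exchange signs and spin factors and is independent of the medium. The charge and current densities have Fourier components $\rho_n,\mathbf j_n$ at $\xi_n=2\pi nT$, and $(\cdot,\cdot)$ is the bilinear spatial integral. The Green operators are

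$$
g=[-\nabla\cdot\varepsilon(0)\nabla]^{-1},\qquad G_n=[\nabla\times\nabla\times{}+\xi_n^2\varepsilon(i|\xi_n|)]^{-1},
$$

with $G_0$ the magnetostatic propagator. This standard representation is our starting point, and we make no expansion of it.

A superscript $v$ denotes vacuum, $\varepsilon\equiv1$, with the same wall and cutoff. We study $\delta F=F-F^v$, whose limit as $T\to0$ is the ground-state shift. The image energy of one elementary charge at the origin is

$$
W=\tfrac12e^2w(0,0),\qquad w=g^v-g. \tag{6}
$$

One constant of the free atom enters the general bound. Let $F^v(\theta)$ be the vacuum free energy when $\boldsymbol\pi_j^2/2m$ is multiplied by $1+\theta$. Choose any positive $\tau\ge2[F^v-F^v(-\tfrac12)]$. This kinetic-energy scale depends on the atom, wall, cutoff and temperature, but not on the medium or on $R$. Put

$$
L=R-2r,\qquad \chi=\frac{\pi\alpha r\ell}{2m},\qquad M=\sqrt{\chi\tau}+\frac{Ne}{4m}. \tag{7}
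$$

**Any atom or molecule.** If $L\ge3M$ and $L^4\ge4\chi/\tau$, every medium satisfying (2) gives

$$
\boxed{\;|\delta F+Q^2W|\le\eta\equiv\frac{\alpha|Q|\ell+3M}{L^2}+\frac{10\alpha\ell^2}{3L^3}.\;} \tag{8}
$$

The order $R^{-2}$ cannot be improved in this generality. Moving a fixed charge a small distance $x$ toward a conducting plane already changes its energy by about $\alpha x/4R^2$.

**One electron with orbital coupling.** Let $N=1$ and omit the Zeeman term, as is done in [4]. If $L\ge\max(\ell,6/m)$, then

$$
-\frac{\alpha|Q|\ell}{L^2}-\frac{4\alpha\ell^2}{L^3}\le\delta F+Q^2W\le\frac{\alpha|Q|\ell}{L^2}. \tag{9}
$$

Neither the cutoff nor the temperature appears here. In this case we also have $\delta F\le0$ with no condition on $L$.

These statements are derived in Secs. S.1–S.3.

## 3. Ionization energy of atoms in photonic crystals

Let the removed electron be taken far outside the sample. Then $\delta I=\delta F_{\rm ion}-\delta F_{\rm atom}$. For initial charge $Qe$, applying (8) to both states gives

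$$
|\delta I+(2Q+1)W|\le\eta_{\rm atom}+\eta_{\rm ion}. \tag{10}
$$

With $Q=0$ and the bound $0\le W\le\alpha/2R$ of Sec. S.1, this is Eq. (1).

For hydrogen, and for an alkali atom modeled as one electron outside a rigid spherical core, the ion is a static charge at the origin. Since $w$ is harmonic in the void, $\delta F_{\rm ion}=-W$ exactly. Equation (9) now gives

$$
\boxed{\;-W\le\delta I\le-W+\frac{4\alpha\ell^2}{L^3}.\;} \tag{11}
$$

The left inequality needs no condition on $L$.

The range of $W$ is sharp within the class of PCs. Take a lattice of disjoint spherical voids of radius $R$ in a host of static permittivity $\varepsilon$. At a void center, $W$ is continuous in $\varepsilon$ and vanishes at $\varepsilon=1$. As $\varepsilon\to\infty$ the host becomes an isolated conductor of capacitance $C$, and $W\to\alpha/2R-e^2/2C$. The last term vanishes as the sample grows, so every value in $[0,\alpha/2R)$ occurs.

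Now consider a one-dimensional PC with voids of width $d_l$ and layers of thickness $d_h$ and static permittivity $\varepsilon$. At the center of a void (Sec. S.4),

$$
W=\frac\alpha2\int_0^\infty dk\left[1-\sqrt{\frac{(1+\varepsilon t_lt_h)(t_h+\varepsilon t_l)}{(\varepsilon+t_lt_h)(t_l+\varepsilon t_h)}}\,\right],\qquad t_{l,h}=\tanh\frac{kd_{l,h}}2. \tag{12}
$$

This increases with $\varepsilon$ and saturates:

$$
W\le\frac\alpha2\int_0^\infty(1-t_l)\,dk=\frac{\alpha\ln2}{d_l}. \tag{13}
$$

The bound (13) holds for any internal structure of the layers. In particular, it covers the Au–HfO$_2$ metamaterial of [4] without an effective-medium approximation. Table I gives the resulting limits.

**Table I.** Largest lowering of the ionization energy at a void center, for hydrogen and one-electron alkali atoms. The last column is the remainder in (11) for $\ell=r=20a_B$, where $a_B$ is the Bohr radius.

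| Void width $2R$ | Any PC: $\alpha/2R$ | Planar void: $\alpha\ln2/2R$ | Remainder |
|---|---|---|---|
| $500a_B$ (26 nm) | 54.4 meV | 37.7 meV | 4.7 meV |
| $1000a_B$ (53 nm) | 27.2 meV | 18.9 meV | 0.45 meV |
| $5000a_B$ (265 nm) | 5.44 meV | 3.77 meV | 0.003 meV |

At the void size considered in [4], the shifts reported there exceed the planar limit by factors of about 100 and 140. By (11), a lowering of 1.82 eV requires material within 0.40 nm of the nucleus, whatever its refractive index.

The discrepancy can be traced to one step. Equation (7) of [4] is a correction $-\mathbf p^2\delta m/2m^2$ to the kinetic energy. Equation (10) of [4] then adds $\delta m$ itself to the Hamiltonian as a rest energy. In vacuum, Lorentz invariance links these two quantities, but a crystal has a rest frame and provides no such link. An inertial mass correction of a few eV changes the kinetic energy only by a fraction of order $10^{-5}$.

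Leaving the electron in a void does not restore the large shift. Suppose it is far from the ion and moves freely in the central half of a planar void of width $1000a_B$. Section S.4 shows that it gains less than 0.27 eV, even by a crude bound.

Equation (10) also applies when all electrons and their spins are kept. For lithium, take $R=500a_B$, $r=20a_B$, $\ell=60a_B$ and, for illustration, $\tau=5$ keV. (A lowest-order estimate at a cutoff equal to $m$ is $\tau\approx2$ keV.) Then $|\delta I|<81$ meV in every medium. For heavy atoms the constants in (8) are crude, and larger voids are needed before the bound becomes numerically useful.

Finally, consider the acceleration of gas-phase reactions proposed in [4]. The reactant and transition-state configurations of a reacting complex have the same $Q$. If both fit inside the wall, $Q^2W$ cancels from the activation free energy. The barrier therefore changes by at most the sum of the two remainders $\eta$, which is $O(R^{-2})$. This conclusion concerns the equilibrium barrier of a single complex and does not address dynamical prefactors or collective coupling.

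## 4. Conclusion

We have determined how far a passive nonmagnetic structure can shift an ionization energy, to all orders in nonrelativistic QED. The leading shift depends only on the static permittivity and can be tuned over the interval from 0 to $-\alpha/2R$. Band gaps, resonances, losses and multiphoton processes together contribute no more than the remainders in (10) and (11). Raising the refractive index leads to saturation, so larger shifts require smaller voids. Magnetic media, driven or charged structures, and direct contact with the walls lie outside our assumptions.

---

# Supplementary material

Section S.1 bounds the field reflected into the void. Section S.2 separates the image energy from the rest of the self-interaction. Section S.3 completes the derivation of (8) and (9). Section S.4 treats the one-dimensional PC and an electron that remains in a void.

## S.1 Bounds on the field reflected by the medium

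For real $\mathbf j$ and $n\ne0$,

$$
(\mathbf j,G_n\mathbf j)=\max_{\mathbf A}\Big\{2(\mathbf j,\mathbf A)-\int\big(|\nabla\times\mathbf A|^2+\xi_n^2\,\mathbf A\cdot\varepsilon\mathbf A\big)d^3x\Big\}. \tag{S1}
$$

The same formula holds for $g$, with the quadratic term $\int\nabla\phi\cdot\varepsilon\nabla\phi\,d^3x$. Both operators therefore decrease as $\varepsilon$ increases. In particular,

$$
w\ge0,\qquad K_n\equiv G_n^v-G_n\ge0.
$$

Suppose the sources lie in an empty ball. Restricting the trial fields to vanish outside it lowers the maximum and gives the Green operator of a perfectly conducting sphere. Hence $w$ and $K_n$ are bounded above, as quadratic forms in the ball, by their values for that sphere.

For a point charge at the center of the ball $|\mathbf x|<R$, this gives

$$
w(0,0)\le\frac1{4\pi R},\qquad\text{that is,}\qquad W\le\frac\alpha{2R}. \tag{S2}
$$

Because $w$ and $K_n$ are positive, they are covariances. Introduce a real centered Gaussian potential $(\phi,\mathbf a)$ as follows. The scalar part is static, with covariance $Tw$. The vector part is independent of it and has modes $n\ne0$ with covariance $TK_n$. The magnetostatic terms cancel in $D^v-D$, so

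$$
D^v-D=\langle X^2\rangle,\qquad X=\int_0^\beta dt\int d^3x\,(\rho\phi+\mathbf j\cdot\mathbf a). \tag{S3}
$$

Brackets denote the average over auxiliary Gaussian fields at a fixed particle history.

Let $\boldsymbol{\mathcal E}=\nabla\phi-\partial_t\mathbf a$ and $\boldsymbol{\mathcal B}=\nabla\times\mathbf a$. In the void, $\nabla^2w=0$ and $(\nabla\times\nabla\times{}+\xi_n^2)K_n=0$. Every component of $\boldsymbol{\mathcal E}$ and $\boldsymbol{\mathcal B}$ is therefore harmonic in the four variables $(\mathbf x,t)$.

Each point $\mathbf y$ with $|\mathbf y|\le2r$ is the center of an empty ball of radius $L$. Write the mode covariances of the two fields at $\mathbf y$ as $TS_E(\xi_n)$ and $TS_B(\xi_n)$. These $3\times3$ matrices are bounded by the reflected fields of electric and magnetic dipoles at the center of a conducting sphere.

To obtain those fields, apply $(1-\xi^{-2}\nabla\nabla\cdot)$ or $\nabla\times$ to $\mathbf n\exp(-\xi x)/4\pi x$, where $\mathbf n$ is a unit vector. Then subtract the multiple of the regular solution, built in the same way from $\mathbf n\sinh(\xi x)/\xi x$, that cancels the tangential component at $x=L$. With $s=|\xi|L$, the result is

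$$
\begin{aligned}
S_E&\le\frac{(1+s+s^2)\exp(-s)}{4\pi L^3}\;\frac{2s^3/3}{(1+s^2)\sinh s-s\cosh s},\\[4pt]
S_B&\le\frac{(1+s)\exp(-s)}{2\pi L^3}\;\frac{s^3/3}{s\cosh s-\sinh s}.
\end{aligned} \tag{S4}
$$

For the static mode, the electrostatic dipole gives $S_E(0)\le1/4\pi L^3$, while $S_B(0)=0$.

In each line of (S4), the last denominator has a Taylor series with nonnegative coefficients whose first term is the numerator. Those fractions are thus at most 1. Moreover, $(1+s+s^2)\exp(-s)\le3\exp(-1)<9/8$. At every frequency, then,

$$
S_E\le\kappa_E=\frac9{32\pi L^3},\qquad S_B\le\kappa_B=\frac1{2\pi L^3}. \tag{S5}
$$

Since $(1+s)\exp(-s)$ decreases, the sum over $n\neq0$ is bounded by an integral:

$$
\langle|\boldsymbol{\mathcal B}(\mathbf y,t)|^2\rangle\le\frac3{2\pi L^3}\,\frac1{\pi L}\int_0^\infty(1+s)\exp(-s)\,ds=\frac3{\pi^2L^4}. \tag{S6}
$$

To control the fields across the whole atom, we use the four-dimensional Poisson formula. For harmonic $f$ and $|\mathbf x|\le r$,

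$$
f(\mathbf x,t)=\int d\sigma\,P(\mathbf x;\mathbf y,u)\,f(\mathbf y,t+u), \tag{S7}
$$

where $d\sigma$ is the normalized measure on the sphere $|\mathbf y|^2+u^2=4r^2$. This sphere carries $(n+1)^2$ harmonics of degree $n$, so

$$
\int P^2d\sigma=\sum_{n\ge0}(n+1)^2\Big(\frac{|\mathbf x|}{2r}\Big)^{2n}\le\gamma\equiv\frac{80}{27}. \tag{S8}
$$

Let $\mathcal B_*(t)=\max_{|\mathbf x|\le r}|\boldsymbol{\mathcal B}(\mathbf x,t)|$. The Cauchy–Schwarz inequality and periodicity give

$$
\int_0^\beta\mathcal B_*^2\,dt\le\gamma\int_0^\beta dt\int d\sigma\,|\boldsymbol{\mathcal B}(\mathbf y,t)|^2=\gamma\sum_i\lambda_iz_i^2 .
$$

Here the $z_i$ are independent standard normal variables, and the $\lambda_i$ are the covariance eigenvalues on $L^2(d\sigma\,dt)$. Equation (S5) and Jensen's inequality for $d\sigma$ give $\lambda_i\le\kappa_B$. Equation (S6) gives $\sum_i\lambda_i\le3\beta/\pi^2L^4$.

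If $0\le c\le L^3/2$, then $2c\gamma\lambda_i\le1/2$. Using $-\tfrac12\ln(1-y)\le y\ln2$ on $[0,\tfrac12]$ and $6\gamma\ln2/\pi^2<5/4$, we obtain

$$
\Big\langle\exp\Big(c\int_0^\beta\mathcal B_*^2dt\Big)\Big\rangle\le\prod_i(1-2c\gamma\lambda_i)^{-1/2}\le\exp\frac{5c\beta}{4L^4}. \tag{S9}
$$

## S.2 Separation of the image energy

The current is conserved and periodic, so $X$ is gauge invariant. We pass to the multipolar gauge [14], with gauge function $\int_0^1\mathbf x\cdot\mathbf a(\lambda\mathbf x,t)\,d\lambda$. Then $X=X_0+X_E+X_M$, where

$$
\begin{aligned}
X_0&=\beta Qe\,\phi(0),\\
X_E&=\int dt\,d^3x\,\rho(\mathbf x,t)\int_0^1\mathbf x\cdot\boldsymbol{\mathcal E}(\lambda\mathbf x,t)\,d\lambda,\\
X_M&=\int dt\,d^3x\;\mathbf j\cdot\mathbf b,\qquad \mathbf b=-\mathbf x\times\int_0^1\lambda\,\boldsymbol{\mathcal B}(\lambda\mathbf x,t)\,d\lambda .
\end{aligned}
$$

Since $X_0$ and $X_M$ are independent,

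$$
\tfrac12(D^v-D)=\beta Q^2W+\int_0^\beta V_1\,dt+\tfrac12\langle(X_E+X_M)^2\rangle, \tag{S10}
$$

with $V_1=Qe\int\rho(\mathbf x,t)[w(\mathbf x,0)-w(0,0)]\,d^3x$.

**Static cross term.** The Cauchy–Schwarz inequality for the covariance $w$ gives $|\nabla w(\mathbf x,0)|^2\le w(0,0)/4\pi L^3\le(4\pi L^2)^{-2}$. Hence

$$
|V_1|\le\frac{\alpha|Q|\ell}{L^2}. \tag{S11}
$$

**Electric term.** By (S7), $X_E=\int d\sigma\int dt\;\mathbf q(\mathbf y,u;t)\cdot\boldsymbol{\mathcal E}(\mathbf y,t+u)$, where

$$
\mathbf q(\mathbf y,u;t)=\int d^3x\,\rho(\mathbf x,t)\,\mathbf x\int_0^1P(\lambda\mathbf x;\mathbf y,u)\,d\lambda .
$$

Jensen's inequality for $d\sigma$, Parseval's identity in time and (S5) give

$$
\langle X_E^2\rangle\le\int_0^\beta U\,dt,\qquad U=\kappa_E\int|\mathbf q|^2d\sigma. \tag{S12}
$$

This holds as an inequality between quadratic forms, for every real square-integrable $\mathbf q$. The function $U$ depends only on the particle positions at one time, so it is an ordinary potential. By (S8) and the triangle inequality,

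$$
0\le U\le\kappa_E\gamma e^2\ell^2=\frac{10\alpha\ell^2}{3L^3}. \tag{S13}
$$

**Magnetic term.** We have $\nabla\times\mathbf b=\boldsymbol{\mathcal B}$ and $|\mathbf b|\le|\mathbf x|\mathcal B_*/2$. Let $\mathbf b_j$ and $\boldsymbol{\mathcal B}_j$ be the averages over the form factor of electron $j$. The electron distances are each at most $r$ and sum to at most $\ell$. Therefore

$$
\sum_j\frac{e^2\mathbf b_j^2}{2m}\le\chi\mathcal B_*^2,\qquad
\Big\|\sum_j\frac e{2m}\boldsymbol\sigma_j\cdot\boldsymbol{\mathcal B}_j\Big\|\le\frac{Ne}{4m}\Big(\frac1{L^2}+L^2\mathcal B_*^2\Big). \tag{S14}
$$

## S.3 Comparison of the partition functions

With exchange and spin, $d\mu$ is not positive, so (S10) cannot be estimated history by history. We instead write its exponential as an average over classical fields and return to operators before taking absolute values. This use of Hölder's inequality and imaginary Gaussian fields is borrowed from proofs of Gaussian domination [15].

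**Trace inequality.** Suppose $\mathrm{Re}\,H(t)\equiv\tfrac12[H(t)+H(t)^\dagger]\ge H'-h(t)$, with $H'$ self-adjoint and $h(t)$ a number. Then

$$
\Big|\mathrm{Tr}\,\mathcal T\exp\Big(-\int_0^\beta H(t)\,dt\Big)\Big|\le\exp\Big(\int_0^\beta h\,dt\Big)\,\mathrm{Tr}\exp(-\beta H'). \tag{S15}
$$

To see this, divide the interval into $p$ steps. Hölder's inequality bounds the trace by the product of the Schatten $p$-norms of the steps. Each step obeys $\|\exp A\|_p\le\|\exp\mathrm{Re}\,A\|_p$, an inequality valid for all unitarily invariant norms [16]. Monotonicity of the trace of the exponential then gives (S15). As usual, traces are defined with finitely many modes first, and the bound does not depend on their number.

We also need two elementary facts. First, $F^v(\theta)$ is increasing and concave, so

$$
|F^v(\theta)-F^v|\le\tau|\theta|\qquad(\theta\ge-\tfrac12). \tag{S16}
$$

Second, for real $\mathbf b$ and $0<\theta<1$,

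$$
\begin{aligned}
(\boldsymbol\pi+e\mathbf b)^2&\ge(1-\theta)\boldsymbol\pi^2-(\theta^{-1}-1)e^2\mathbf b^2,\\
(1+\theta)(\boldsymbol\pi+e\mathbf b)^2&\ge\boldsymbol\pi^2-(\theta^{-1}+1)e^2\mathbf b^2 .
\end{aligned} \tag{S17}
$$

Choose $\theta=\sqrt{\chi/\tau}/L^2$ and put $\nu=Ne/(4mL^2)$. The hypotheses of (8) imply

$$
\theta\le\tfrac12,\qquad \tau\theta+\nu=\frac M{L^2},\qquad \chi\le\tfrac12ML^2,\qquad ML^2+\chi\le\tfrac12L^3. \tag{S18}
$$

**Upper bound on $\delta F$.** Write (4) for $F^v(\theta)$ and eliminate $D^v$ with (S10). Then use

$$
\exp\big[-\tfrac12\langle(X_E+X_M)^2\rangle\big]=\langle\exp[i(X_E+X_M)]\rangle .
$$

Thus $\exp[-\beta F^v(\theta)+\beta Q^2W]$ is an average of normalized traces for the atom in the medium. Its kinetic energy is multiplied by $1+\theta$. It also feels the real vector potential $\mathbf b$, the real potential $V_1$ and a purely imaginary potential from $X_E$.

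The imaginary potential drops out of the Hermitian part. By (S11), (S14) and the second line of (S17),

$$
\mathrm{Re}\,H(t)\ge H-\frac{\alpha|Q|\ell}{L^2}-\nu-(ML^2+\chi)\mathcal B_*^2 .
$$

Applying (S15) and averaging with (S9) gives

$$
F^v(\theta)-Q^2W\ge F-\frac{\alpha|Q|\ell}{L^2}-\nu-\frac{15M}{8L^2}.
$$

By (S16) and (S18), and since $1+15/8<3$,

$$
\delta F+Q^2W\le\frac{\alpha|Q|\ell+3M}{L^2}. \tag{S19}
$$

**Lower bound on $\delta F$.** Now write (4) for $F$ and eliminate $D$. The parallelogram identity gives

$$
\tfrac12\langle(X_E+X_M)^2\rangle=\int U\,dt-\Big[\int U\,dt-\langle X_E^2\rangle\Big]+\langle X_M^2\rangle-\tfrac12\langle(X_M-X_E)^2\rangle .
$$

By (S12), the square bracket is a nonnegative quadratic form in $\mathbf q$. It therefore equals $\tfrac12\langle Y^2\rangle$ for an independent real Gaussian functional $Y$ that is linear in $\mathbf q$. With a prime denoting an independent copy of $(\phi,\mathbf a)$,

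$$
\exp\big[\tfrac12\langle(X_E+X_M)^2\rangle\big]=\exp\Big(\int U\,dt\Big)\Big\langle\exp\big(iY-iX_E+iX_M+\sqrt2X_M'\big)\Big\rangle . \tag{S20}
$$

The noise in $Y$ has a white component. We may smooth it in time and remove the smoothing by dominated convergence, because $0\le\langle\exp(iY)\rangle\le1$ and the bounds below do not involve $Y$.

Hence $\exp(-\beta F-\beta Q^2W)$ is an average of normalized traces for the atom in vacuum. The atom feels the vector potential $\mathbf b-i\sqrt2\,\mathbf b'$, the real potential $-V_1-U$ and a purely imaginary potential.

The imaginary potential and the imaginary Zeeman term drop out of the Hermitian part. For the kinetic term,

$$
\mathrm{Re}\,(\boldsymbol\pi+e\mathbf b-i\sqrt2e\mathbf b')^2=(\boldsymbol\pi+e\mathbf b)^2-2e^2\mathbf b'^2 .
$$

Let $H^v(-\theta)$ be the Hamiltonian that defines $F^v(-\theta)$. Equations (S11), (S13), (S14) and the first line of (S17) give

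$$
\mathrm{Re}\,H(t)\ge H^v(-\theta)-\frac{\alpha|Q|\ell}{L^2}-\frac{10\alpha\ell^2}{3L^3}-\nu-(ML^2-\chi)\mathcal B_*^2-2\chi\mathcal B_*'^2 .
$$

Both field coefficients lie in $[0,L^3/2]$, and their sum is at most $3ML^2/2$. Apply (S15), and then (S9) to each of the two independent fields. With (S16) and (S18), the result is $\delta F+Q^2W\ge-\eta$. Together with (S19), this proves (8).

The auxiliary average may be exchanged with the path integral. Taking absolute values leaves the corresponding integral for spinless distinguishable particles, multiplied by factors that grow at most exponentially in the magnetic fields. It is finite by the same estimates.

**One electron with orbital coupling.** Now $d\mu$ is positive and the current is real, as in the diamagnetic inequality [17]. Equation (S3) gives $D\le D^v$ for every history, so $\delta F\le0$. Dropping the nonnegative last term of (S10) and using (S11) gives the upper bound in (9).

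For the lower bound, (S12) and (S13) give

$$
\tfrac12\langle(X_E+X_M)^2\rangle\le\frac{10\alpha\ell^2}{3L^3}\,\beta+\langle X_M^2\rangle .
$$

The last term is represented by the imaginary vector potential $-i\sqrt2\,\mathbf b'$ alone. For this potential, $\mathrm{Re}\,H(t)\ge H^v-2\chi\mathcal B_*'^2$, so $\tau$ does not enter. The conditions $r\le\ell\le L$ and $mL\ge6$ imply $2\chi\le L^3/2$. By (S15) and (S9), this term lowers the free energy by at most

$$
\frac{5\chi}{2L^4}=\frac{5\pi\alpha r\ell}{4mL^4}\le\frac{2\alpha\ell^2}{3L^3}.
$$

Adding the contributions proves (9).

## S.4 One-dimensional crystals and an electron remaining in a void

After a Fourier transform along the layers, the potential of a unit charge at the void center satisfies

$$
-(\varepsilon\varphi')'+\varepsilon k^2\varphi=\delta(z).
$$

Up to a scalar factor, the transfer matrix for $(\varphi,\varepsilon\varphi'/k)$ from the middle of a void to the middle of a layer is

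$$
\begin{pmatrix}A&B\\C&E\end{pmatrix}=\begin{pmatrix}1+t_lt_h/\varepsilon&t_l+t_h/\varepsilon\\t_l+\varepsilon t_h&1+\varepsilon t_lt_h\end{pmatrix}.
$$

The other half-period has $A$ and $E$ exchanged. The full-period matrix thus has equal diagonal entries and off-diagonal entries $2BE$ and $2AC$. Its decaying eigenvector is $(1,-y)$ with $y=\sqrt{AC/(BE)}$. The jump condition gives $\varphi(0)=1/(2ky)$, so

$$
W=\frac{e^2}2\int\frac{d^2k}{(2\pi)^2}\,\frac{1-1/y}{2k},
$$

which is (12). Monotonicity in $\varepsilon$ follows from the variational principle of Sec. S.1. Restricting its trial potentials to one planar void gives the conducting-plate value $1/y=t_l$. This proves (13) for arbitrary layers.

Finally, consider a single electron with orbital coupling at $T=0$. Let it move in any region whose points are at least $R_1$ from the material. Let $f_{\mathbf y}$ be the normalized Dirichlet ground state of a ball of radius $r$ centered at $\mathbf y$. For a normalized state $\psi$, the standard localization identity [18] reads

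$$
\langle\psi|H|\psi\rangle=\int d^3y\,\langle f_{\mathbf y}\psi|H|f_{\mathbf y}\psi\rangle-\frac{\pi^2}{2mr^2}.
$$

Each contributing ball has its center at least $R_1-r$ from the material, and confinement can only raise the vacuum energy. Apply (9) in each ball with $\ell=r$ and $L_1=R_1-3r\ge\max(r,6/m)$, neglecting the form-factor radius. The electron's energy lies below its free-space value by at most

$$
\frac\alpha{2(R_1-r)}+\frac{\alpha r}{L_1^2}+\frac{4\alpha r^2}{L_1^3}+\frac{\pi^2}{2mr^2}.
$$

For $R_1=250a_B$ and $r=35a_B$, with $m$ equal to the electron mass, this is less than 0.27 eV.
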